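\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\A}{\mathscr{A}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QP}{(\Q,\P)}
\newcommand{\SN}{\mathscr{N}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\PPos}{$\SP$-position}
\newcommand{\NPos}{$\SN$-position}
\newcommand{\Star}{{\ast}}
\newcommand{\vsp}{\vspace{0.15cm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{A Short Classification of Mis\`ere Quotients\\with $\SP$-Portion of Size Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
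\maketitle

\begin{abstract}
The \emph{mis\`ere quotient} of a set of impartial games is a commutative monoid $\Q$, with a subset $\P$ recording which positions are second-player wins. Siegel classified the quotients with $|\P| = 2$: there is one of order $2^n+2$ and one of order $2^n+4$ for each $n \geq 2$, and there are two infinite ones.

We give a short proof of this theorem. It rests on the observation that all but two elements of such a quotient have the same square. It handles finite and infinite quotients together, and it needs no theory beyond the basic facts about mis\`ere \textsc{Nim}.
\end{abstract}

\section{Introduction}
\label{section:introduction}

In \emph{mis\`ere play} of an impartial game, moving last means losing. Sums of games are much harder to analyze under this convention than in normal play~\cite{conway}. Plambeck~\cite{plambeck} showed that the analysis often becomes manageable if positions are compared only within a fixed set of games. The resulting equivalence classes form a monoid $\Q$, the \emph{mis\`ere quotient}, and the classes of second-player wins form its \emph{$\SP$-portion} $\P$. The general theory is due to Plambeck and Siegel~\cite{ps}; the notes~\cite{notes} give an introduction.

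The quotients $\T_2,\T_3,\ldots,\T_\infty$ that arise in \textsc{Nim} have $|\P| = 2$. So do the members of a second family $\R_8,\R_{12},\R_{20},\ldots,\R_\infty$. The main theorem of Siegel's paper~\cite{siegel} says that there are no other examples, and our purpose is to prove it more simply.

\subsection*{One-Stage Extensions}

Siegel's proof, the only earlier one we know, builds a quotient by adjoining one game at a time. It determines all the one-stage extensions of $\T_n$ and of $\R_{2^n+4}$ that preserve $|\P| = 2$. This takes twelve lemmas \cite[Sections 4 and~5]{siegel}, which sort the new game according to its options and its Grundy value and then apply a Generalized Mex Rule. One must also check at each stage that equivalent games still have equal Grundy values. Quotients that are not finitely generated are reached through a theory of partial inverse limits. (Our references to~\cite{siegel} follow the arXiv version.)

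\subsection*{A Direct Argument}

We work in the whole quotient from the start. Write $\P = \{a,z\}$, where $a$ is the class of $\Star$. A single induction shows that $x^2 = z$ for every $x \neq 1,a$. It follows that $z\Q$ is a vector space over $\mathbb{Z}_2$. Next we show that an element $x \neq 1,a,z,az$ is determined by $xz$. This leaves room for only two elements outside $\{1,a\} \cup z\Q$, and their absence or presence decides which family $\Q$ belongs to. Extensions, limits, mex rules for quotients and Grundy values play no part.

Several ingredients have antecedents. The way we locate $\Star 2$ in Lemma~\ref{lemma:z} is taken from \cite[Section~4]{ps}. Lemma~\ref{lemma:square} is a relative of \cite[Lemmas 4.4 and~4.5]{siegel}, where a mirror-image strategy and the hypothesis $|\P| = 2$ identify the class of $G+G$ for certain games $G$ adjoined to $\T_n$. The saving here comes from proving such a statement for all games before anything else is known about $\Q$, and from combining it with Lemma~\ref{lemma:fibers}.

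Section~\ref{section:families} describes the two families and states the theorem, and Section~\ref{section:structure} proves it. For completeness, Section~\ref{section:existence} verifies the converse, that every member of either family really occurs.

\subsection*{Preliminaries}

All games are impartial and have finite game trees, so there are countably many of them. The \emph{birthday} of a game is the height of its tree. Outcomes refer to mis\`ere play: a game is a \PPos{} if it has at least one option and none of its options is a \PPos, and otherwise it is an \NPos. We write $k \cdot G$ for the sum of $k$ copies of $G$, and $G = H$ if $G + X$ and $H + X$ have the same outcome for every game $X$.

A nonempty set of games $\A$ is \emph{closed} if it contains all sums and all options of its members. For $G,H \in \A$, put $G \equiv_\A H$ if $G + X$ and $H + X$ have the same outcome for every $X \in \A$. The classes form a commutative monoid $\Q$, written multiplicatively, with quotient map $\Phi : \A \to \Q$. Let $\P$ be the set of classes of \PPos{}s. The pair $\Q(\A) = \QP$ is the mis\`ere quotient of $\A$. By construction it is \emph{reduced}: if $xw \in \P \Leftrightarrow yw \in \P$ for all $w \in \Q$, then $x = y$. Isomorphisms are required to preserve $\SP$-portions.

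The classification uses only the following classical facts about \textsc{Nim}-heaps; see \cite{bouton} and \cite[Chapter~12]{conway}.

\begin{fact}
\label{fact:nim}
\leavevmode
\begin{enumerate}
\item[(a)] $\Star$ is a \PPos, and $\Star + \Star = 0$.
\item[(b)] If each option of $G$ equals $0$ or $\Star$, then $G$ equals $0$, $\Star$ or $\Star 2$.
\item[(c)] Let $k \geq 1$. Then $k \cdot \Star 2$ is a \PPos{} iff $k$ is even, and $k \cdot \Star 2 + \Star$ is always an \NPos.
\end{enumerate}
\end{fact}

After the classification is proved we will also use the normal-play Grundy value $\G(G)$, the least natural number that is not the value of an option of $G$. Recall that $\G(G+H) = \G(G) \oplus \G(H)$, where $\oplus$ is binary addition without carrying \cite[Chapter~11]{conway}.

\section{The Quotients $\T_n$ and $\R_{2^n+4}$}
\label{section:families}

Both families fit inside one commutative monoid. Let $\M = \{0,1,2\} \times \mathbb{N}$, with product
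\[(u,i)(v,j) = (\min\{u+v,2\},\ i \oplus j),\]
and name the elements
\[1 = (0,0), \qquad a = (0,1), \qquad t = (1,0), \qquad z_i = (2,i).\]

\begin{definition}
For $2 \leq n \leq \infty$, put
\[\T_n = \{1,a\} \cup \{z_i : 0 \leq i < 2^n\}, \qquad \R_{2^n+4} = \T_n \cup \{t,at\},\]
each with $\SP$-portion $\{a,z_0\}$. When $n = \infty$, the index $i$ is unrestricted and the second monoid is called $\R_\infty$.
\end{definition}

All products in these monoids are determined by the rules
\begin{equation}
\label{equation:table}
a^2 = 1, \qquad z_iz_j = z_{i \oplus j}, \qquad az_i = z_{i \oplus 1}, \qquad t^2 = z_0, \qquad tz_i = z_i.
\end{equation}
For finite $n$, this is the description given in \cite[Sections 4 and~5]{siegel}. The families are defined there by repeated \emph{tame extension} of $\T_2$ and $\R_8$, an operation that doubles the group of $z_i$'s and adds nothing else. The limits $\T_\infty$ and $\R_\infty$ are the unions of the two resulting chains, in agreement with our definition.

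No two of these monoids are isomorphic. Indeed, $z_0$ is the only idempotent other than $1$; it has exactly $2^n$ multiples; and the number of remaining elements is two in the first family and four in the second.

We can now state Siegel's theorem \cite[Theorem~3.8]{siegel}.

\begin{theorem}
\label{theorem:main}
Every mis\`ere quotient with $|\P| = 2$ is isomorphic to $\T_n$ or to $\R_{2^n+4}$, for some $n$ with $2 \leq n \leq \infty$.
\end{theorem}

\section{The Structure of Quotients with $|\P| = 2$}
\label{section:structure}

Throughout this section, $\A$ is a closed set whose quotient $\QP$ has $|\P| = 2$. We begin by identifying the two elements of $\P$.

Games equal to $0$ or $\Star$ account for only one of them, so $\A$ contains a game equal to neither. Let $B$ be such a game of least birthday. Each of its options equals $0$ or $\Star$, so $B = \Star 2$ by Fact~\ref{fact:nim}(b). Also $\Star \in \A$, since $\Star$ is the only game of birthday $1$. Put
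\[a = \Phi(\Star), \qquad b = \Phi(B), \qquad z = b^2.\]
By Fact~\ref{fact:nim}, we have $a^2 = 1$ and
\begin{equation}
\label{equation:nim}
a,\ z,\ z^2,\ z^3 \in \P; \qquad 1,\ b,\ ab,\ az,\ bz,\ abz \notin \P.
\end{equation}

\begin{lemma}
\label{lemma:z}
$\P = \{a,z\}$ and $z^2 = z$. Moreover, $z$ is not invertible.
\end{lemma}

\begin{proof}
We have $z \neq a$, because $z^2 \in \P$ and $a^2 \notin \P$. So $\P = \{a,z\}$. Likewise $z^2 \neq a$, because $z^3 \in \P$ and $az \notin \P$. Since $z^2 \in \P$, this forces $z^2 = z$. Finally, an invertible idempotent is equal to $1$, and $1 \notin \P$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{lemma:square}
If $x \in \Q$ and $x \neq 1,a$, then $x^2 = z$.
\end{lemma}

\begin{proof}
Write $x = \Phi(G)$ and induct on the birthday of $G$. The claim is clear for $x = z$ and $x = az$. So assume $x \neq 1,a,z,az$; then $G$ has an option, and neither $x$ nor $ax$ is in $\P$. Let $G'$ be any option of $G$ and put $y = \Phi(G')$. By induction, either $y \in \{1,a\}$ or $y^2 = z$.

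In the first case, $\Phi(G + G') \in \{x,ax\}$. In the second, $G + G'$ has a move to the \PPos{} $G' + G'$. Either way $G + G'$ is an \NPos. Therefore $G + G$ is a \PPos, and $x^2$ is $a$ or $z$.

Suppose $x^2 = a$. An option of $4 \cdot G$ has class $x^3y$, with $y$ as above, and
\[(x^3y)^2 = ay^2 \in \{a,az\}.\]
But the squares of the elements of $\P$ are $1$ and $z$, and neither is equal to $a$ or $az$, by (\ref{equation:nim}) and Lemma~\ref{lemma:z}. So no option of $4 \cdot G$ is a \PPos, and $4 \cdot G$ must itself be one. This is absurd, since $x^4 = 1$.
\end{proof}

Put $\I = \Q \setminus \{1,a\}$. By the two lemmas, $\I$ is exactly the set of non-invertible elements of $\Q$. Hence $\I$ is an ideal, and $\I \cap \P = \{z\}$.

\begin{lemma}
\label{lemma:fibers}
Let $x,y \in \I$.
\begin{enumerate}
\item[(a)] $xy \in \P$ if and only if $xyz = z$.
\item[(b)] If $x,y \notin \{z,az\}$ and $xz = yz$, then $x = y$.
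\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $xy \in \P$, then $xy = z$, so $xyz = z$. Conversely, suppose $xyz = z$, and choose games $G,H,Z \in \A$ with classes $x,y,z$. Then $G + H + Z$ is a \PPos. An option $X$ of $G + H$ leaves one of the two summands untouched, so $\Phi(X) \in \I$. If $X$ were a \PPos, we would have $\Phi(X) = z$, and the option $X + Z$ of $G + H + Z$ would be a \PPos{} too. This is impossible. Since $G + H$ does have options, it is a \PPos.

\vsp\noindent
(b) If $w \in \{1,a\}$, then neither $xw$ nor $yw$ is in $\P$. If $w \in \I$, then $xwz = ywz$, so by (a) we have $xw \in \P \Leftrightarrow yw \in \P$. As $\QP$ is reduced, $x = y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Put $\K = z\Q \subset \I$. Then $z$ is an identity for $\K$, and every element of $\K$ has square $z$. So $\K$ is a countable vector space over $\mathbb{Z}_2$. By (\ref{equation:nim}), its elements $z$, $az$ and $bz$ are distinct, so its dimension $n$ satisfies $2 \leq n \leq \infty$. Choosing a basis that begins with $az$, we can write
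\[\K = \{z_i : 0 \leq i < 2^n\}, \qquad z_0 = z, \quad z_1 = az, \quad z_iz_j = z_{i \oplus j}.\]
Then $az_i = (az)z_i = z_{i \oplus 1}$. Thus if $\I = \K$, we have $\QP \cong \T_n$.

Otherwise, consider any $x \in \I \setminus \K$. We must have $xz \in \{z,az\}$, or else Lemma~\ref{lemma:fibers}(b), applied to $x$ and $xz$, would give $x = xz \in \K$. By the same lemma, each of these two values of $xz$ is taken by at most one $x \in \I \setminus \K$. Multiplication by $a$ permutes $\I \setminus \K$ and interchanges the two values. Therefore $\I \setminus \K = \{t,at\}$, where $tz = z$. Now $t^2 = z$ by Lemma~\ref{lemma:square}, and $tz_i = (tz)z_i = z_i$. These are the remaining rules in (\ref{equation:table}), so $\QP \cong \R_{2^n+4}$.
\end{proof}

\subsection*{Faithfulness}

A quotient map is \emph{faithful} if games in the same class have the same Grundy value. In~\cite{siegel} this property is carried through the whole induction. We did not need it, but it is easily recovered.

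\begin{corollary}
For $G \in \A$, we have $\Phi(G)z = z$ iff $\G(G) = 0$. In particular, $\Phi$ is faithful.
\end{corollary}

\begin{proof}
Put $x = \Phi(G)$, and note that $xz = z$ iff $G + B + B$ is a \PPos. Induct on the birthday of $G$. If $\G(G) \neq 0$, then some option $G'$ has Grundy value $0$, and $G' + B + B$ is a \PPos; so $xz \neq z$.

Now suppose $\G(G) = 0$, so that $\Phi(G')z \notin \P$ for every option $G'$. If $x = 1$ there is nothing to prove. If $x \in \I$, then the options of $3 \cdot G$ have the classes $\Phi(G')z$ (compare \cite[Lemma~4.5]{siegel}), so $xz = x^3 \in \P$, as required. The case $x = a$ cannot arise: the options of $G + B + B$ would have classes $\Phi(G')z$, $b$ or $ab$, none in $\P$, and this would give $az \in \P$.

Finally, if $\Phi(G) = \Phi(H) = x$, then $\Phi(G+H)z = x^2z = z$, so $\G(G) = \G(H)$.
\end{proof}

\section{Existence of $\T_n$ and $\R_{2^n+4}$}
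\label{section:existence}

In this section we realize each monoid of Section~\ref{section:families} by explicit games. Put
\[Z_0 = \Star 2 + \Star 2, \qquad Z_1 = \Star 2 + \Star 2 + \Star, \qquad Z_2 = \Star 2, \qquad Z_3 = \Star 2 + \Star,\]
and define further games by their sets of options:
\[Z_m = \{Z_0,\ldots,Z_{m-1}\} \quad (m \geq 4), \qquad T = \{\Star,Z_1,Z_2,Z_3\}.\]
Then $\G(Z_m) = m$ for all $m$, and $\G(T) = 0$. The games $Z_m$ are modeled on those used for tame extensions in \cite[Section~3]{siegel}, and $T$ is restive in the sense of \cite[Section~4]{siegel}.

Call $\Star$, $T$, $\Star 2$ and the $Z_m$ with $m \geq 4$ \emph{atoms}. Each option of an atom is a (possibly empty) sum of atoms. Give $\Star$ weight $0$, give $T$ weight $1$, and give every other atom weight $2$. For a formal sum of atoms $X$, of total weight $w(X)$, put
\[\varphi(X) = (\min\{w(X),2\},\ \G(X)) \in \M.\]
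Clearly $\varphi(X+Y) = \varphi(X)\varphi(Y)$.

\begin{lemma}
\label{lemma:atoms}
A sum of atoms $X$ is a \PPos{} iff $\varphi(X) \in \{a,z_0\}$.
\end{lemma}

\begin{proof}
Call $X$ \emph{good} if $\varphi(X) \in \{a,z_0\}$. The empty sum is not good. It suffices to show that a good sum has no good option, and that every other nonempty sum has one.

The only moves that lower the weight are from $\Star 2$ to $0$ or $\Star$, and from $T$ to $\Star$. So the only sums of weight $\geq 2$ with an option of weight $< 2$ are
\begin{equation}
\label{equation:exceptions}
\Star 2 + k \cdot \Star, \qquad \Star 2 + T + k \cdot \Star, \qquad T + T + k \cdot \Star \qquad (k \geq 0).
\end{equation}

Every move changes the Grundy value, and a sum of weight $0$ has only options of weight $0$. A move between good sums would therefore go from $z_0$ to $a$. But among the sums (\ref{equation:exceptions}), only $\Star 2 + k \cdot \Star$ has an option of weight $0$, and it is not good.

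Now suppose $X$ is nonempty and not good. We exhibit a good option.

\vsp\noindent\emph{Case 1}: $w(X) = 0$. Then $X = k \cdot \Star$ with $k$ even. Remove one $\Star$.

\vsp\noindent\emph{Case 2}: $w(X) = 1$. Then $X = T + k \cdot \Star$. Move $T$ to $\Star$ if $k$ is even, and to $Z_1$ if $k$ is odd.

\vsp\noindent\emph{Case 3}: $w(X) \geq 2$. Then $\G(X) \neq 0$, and any move to Grundy value $0$ will do, unless $X$ is listed in (\ref{equation:exceptions}). In the first of those sums, move $\Star 2$ so as to leave an odd number of copies of $\Star$. In the second, move $T$ to $Z_2$ if $k$ is even, and to $Z_3$ if $k$ is odd. In the third, $k$ must be odd; remove one $\Star$.
\end{proof}

\begin{theorem}
\label{theorem:existence}
For $2 \leq n \leq \infty$, both $\T_n$ and $\R_{2^n+4}$ are mis\`ere quotients.
\end{theorem}

\begin{proof}
Both are reduced. Indeed, $xz_i \in \{a,z_0\}$ iff $x$ has second coordinate $i$, so we need only separate the elements within $\{1,t,z_0\}$ and within $\{a,at,z_1\}$. In each triple, one element lies in $\{a,z_0\}$, another lies there after multiplication by $a$, and the remaining one does neither.

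Let $\A$ consist of all sums of $\Star$, $\Star 2$ and the $Z_m$ with $4 \leq m < 2^n$. This set is closed, and $\varphi$ maps these sums onto $\T_n$. Since $\T_n$ is reduced, Lemma~\ref{lemma:atoms} shows that $X \equiv_\A Y$ iff $\varphi(X) = \varphi(Y)$, and that the $\SP$-portions correspond. Hence $\Q(\A) \cong \T_n$. If we also allow $T$ as a summand, the same argument gives $\R_{2^n+4}$.
\end{proof}

Theorems \ref{theorem:main} and~\ref{theorem:existence} together give the full count. Up to isomorphism, the mis\`ere quotients with $|\P| = 2$ consist of one of order $2^n+2$ and one of order $2^n+4$ for each integer $n \geq 2$, together with the two infinite quotients $\T_\infty$ and $\R_\infty$.

\end{document}
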